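# Minimax Recovery of Galactic Binary Signals and Their Spectral Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model-independent reconstructions of galactic binary signals give LISA a check on template fits. The block-sparse method of Blelly, Bobin and Moutarde recovers the peak of each binary but loses its spectral tails. We show that every estimator which shrinks Fourier coefficients shares this loss: for an off-grid tone, its squared error is at least proportional to the signal-to-noise ratio (SNR). We then introduce frequency blocks on which the data are fitted by a short Laurent polynomial, and find the best segmentation in near-linear time. For $s$ unknown bands of $W$ bins among $N$, with no separation assumption, the squared error is of order $s\,(W+\log(N/s)+\log \mathrm{SNR})$. This is the minimax rate, and for wide bands the exact minimax constant is reached. We also control false positives and treat an unknown noise spectrum. The results are theoretical, and no simulation is reported.

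***Keywords:*** galactic binaries, LISA, non-parametric estimation, block sparsity, spectral leakage, minimax risk

## 1 Galactic binaries and spectral leakage

### 1.1 Introduction

Galactic binaries (GBs) will be the most numerous gravitational wave sources seen by LISA. Each emits a nearly monochromatic wave, which the orbit of the detector and the drift of the source spread over a narrow band. Global fits extract these signals with parametric templates [3]. An estimate that needs no template offers an independent check.

Blelly, Bobin and Moutarde [1] built such an estimate. Their `BlockTree` algorithm groups Fourier coefficients into blocks and thresholds each block. They assessed it numerically and later extended it to gapped data [2]. They noted two limitations: the tails of the waveforms are lost, and the noise power spectral density (PSD) must be known precisely.

Other methods avoid the Fourier grid. Geissler et al. [4] benchmark Hankel low-rank denoising on sums of tones with LISA in view. For $s$ tones in $N$ samples of unit noise, atomic norm denoising has squared error $O(s\log N)$ if the tones are separated [5]. Ostrovskii [6] obtains $O(s\log(eN)\log^2(es)\log(eN/s))$ without separation. A band of $W$ bins takes about $W$ tones to describe, so these bounds charge at least $W\log N$ for it. Prolate dictionaries approximate multiband signals efficiently [7]. Cai et al. [8] locate unknown bands from few samples, but their noise is adversarial and their error bounds do not fall below its energy.

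In this article we construct an estimator that pays a constant per occupied bin and only a logarithm per band, tails included. It needs no knowledge of the number, positions or widths of the bands. To our knowledge, no earlier polynomial-time estimator was shown to reach the minimax rate, or the minimax constant, for this problem.

Several ingredients are borrowed. Leakage is modelled by local polynomials in system identification [9], and Ref. [8] applies a Haar transform along the frequency axis. Our expansions are those of the fast multipole method [10], and we merge scales as compressed trees do [11]. The selection rule follows Refs. [12, 13] and the dynamic program follows Ref. [14]. The new step is to show that the tails of arbitrarily placed bands fit into few *disjoint* Laurent blocks, which makes exact model selection fast.

Section 2 bounds the error of thresholding from below. Section 3 defines the estimator, Section 4 proves its guarantees, and Section 5 discusses its limits.

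### 1.2 Problem statement

The channels $A$ and $E$ are sampled $N_T$ times over a duration $T$. We measure frequencies in units of $1/T$ on the circle $\mathbb T=\mathbb R/N_T\mathbb Z$, and call its integer points *bins*. The analysis range consists of $N=2^L\ge2$ consecutive bins, relabelled $0,\dots,N-1$. The unitary Fourier transform of the data is $Y[k]=X[k]+\text{noise}\in\mathbb C^2$.

We whiten each channel $\alpha$ with a reference PSD $\Sigma_\alpha[k]$, in units such that $\Sigma_\alpha[k]\ge1$. Separating real and imaginary parts gives

$$y=x+\xi\in\mathbb R^{4N},\qquad \xi\sim\mathcal N(0,\Gamma),\qquad \gamma I\preceq\Gamma\preceq I,$$

for some $\gamma\in[0,1]$. Ref. [1] assumes $\Gamma=I$, in which case $\|x\|$ is the SNR. The *risk* of an estimator $\hat x$ is $\mathbb E\|\hat x-x\|^2$.

A finite $\mathbb C^2$-valued measure $\mu$ on $\mathbb T$ defines the time series $N_T^{-1/2}\int e^{2\pi ifn/N_T}d\mu(f)$. Its transform is

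$$X_\mu[k]=\int K(f-k)\,d\mu(f),\qquad K(u)=\frac1{N_T}\sum_{n=0}^{N_T-1}e^{2\pi iun/N_T},$$

and $x_\mu$ denotes the whitened version. A *band* is a closed arc with integer endpoints, and its *width* is the number of its bins. We are interested in signals close to some $x_\mu$ with $\mu$ carried by a few bands. Section 4.5 shows that GB signals are of this kind. Even then $X_\mu$ is not sparse, because $K(u)$ decays only like $1/u$.

## 2 Sparse signal modelling in the Fourier domain

### 2.1 Notations

The letter $C$ denotes an absolute constant that may change from line to line. Distances are taken on $\mathbb T$. We set

$$m[j]=|\mu|\big([j-\tfrac12,j+\tfrac12)\big),\qquad Q(\mu)=\sum_j m[j]^2 .$$

A tone of amplitude $\rho$ has $Q(\mu)=\rho^2$. In general,

$$\|x_\mu\|^2\le e^{2\pi}Q(\mu).\tag{1}$$

To see this, write $f=j+t$ with $|t|\le\frac12$ and expand $e^{2\pi itn/N_T}$ in powers of $t$. By Parseval's identity, the term of order $p$ has norm at most $\pi^p\sqrt{Q(\mu)}/p!$.

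### 2.2 The cost of thresholding

Every estimator of Ref. [1] multiplies each Fourier coefficient by a real factor. This alone limits its accuracy, whatever the blocks, thresholds and reweighting.

**Proposition 1.** *Let $\Gamma=I$, and suppose that each $\hat x_\alpha[k]$ is a real multiple of $y_\alpha[k]$. The factors may depend on all the data, and even on $x$. Then*

$$\mathbb E\|\hat x-x\|^2\ge\sum_{\alpha,k}\Big(1-e^{-|x_\alpha[k]|^2/2}\Big).$$

*For $\Sigma\equiv1$ and a tone in one channel, of amplitude $\rho\le N/2$ and frequency $f\in[N/4,3N/4]$, the risk is at least $\frac14\rho|\sin\pi f|-\frac12$.*

*Proof.* Rotate one coefficient so that its mean is $(r,0)$, and let $(y_1,y_2)$ be the observation. The squared distance from the mean to the line through the observation is $r^2y_2^2/(y_1^2+y_2^2)$. Using $1/z=\int_0^\infty e^{-tz}dt$, its expectation is

$$r^2\int_0^\infty(1+2t)^{-2}e^{-tr^2/(1+2t)}\,dt=1-e^{-r^2/2}.$$

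For the tone, $|x[k]|\ge\kappa/|k-f|$ with $\kappa=\rho|\sin\pi f|/\pi$. So at least $2\kappa-1$ bins contribute $1-e^{-1/2}$ or more. ∎

A modulated tone $N_T^{-1/2}G(n/N_T)e^{2\pi ifn/N_T}$ behaves in the same way. With $t=\operatorname{dist}(k,f)$, two summations by parts give

$$|X[k]|\ge\frac{|G(0)-e^{2\pi if}G(1-1/N_T)|}{2\pi t}-\frac{C\sup(|G'|+|G''|)}{t^2}.$$

Unless the two ends of the record match, the number of bins above the noise grows linearly with the amplitude, until it fills the analysis range.

## 3 Structured sparsity with tail blocks

### 3.1 Notations

A *block* is an initial or final segment of a dyadic interval of $\{0,\dots,N-1\}$. There are at most $2N(L+1)$ blocks. Every interval is a union of at most two disjoint blocks: cut it at the middle of the smallest dyadic interval containing it.

Put $\zeta(u)=N_T(e^{2\pi iu/N_T}-1)/(2\pi i)$. For an interval of bins $B$, a bin $c\notin B$ and a degree $d\ge1$, define the space of functions on $B$

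$$V(B,c,d)=\operatorname{span}\big\{k\mapsto e^{2\pi i(k-c)/N_T}\,\zeta(k-c)^p:\ -d\le p<d\big\}.$$

Let $\mathcal R=\{j2^i:1\le j\le16,\ i\ge0\}$. For each integer $t\ge1$, some $r\in\mathcal R$ satisfies $t\le r\le9t/8$. The *admissible centres* of a block $B$ are the bins $\min B-r$ and $\max B+r$ with $r\in\mathcal R$ and $r\le5|B|$, provided they lie outside $B$ modulo $N_T$.

### 3.2 Problem formulation

Each block receives a label. The label specifies a symmetric operator $H$ on $\mathbb R^{4|B|}$ and a weight.

- **Inactive:** $H=0$, with weight $1/3$.
- **Core:** $H=\lambda I$ for some $\lambda\in\{1/|B|,2/|B|,\dots,1\}$, with weight $1/(3|B|)$.
- **Tail:** in each channel, $H$ is the orthogonal projection on $\Sigma_\alpha^{-1/2}V(B,c,d)$, for an admissible centre $c$ and $d\le d_{\max}$. The weight is $1/(30|B|d(d+1))$.

Core and tail blocks are called *active*. The block itself has weight $\frac1{2|B|(|B|+1)}+\frac12\mathbf 1\{N-1\in B\}$. Let $\Delta(B,H)$ be minus the logarithm of the product of the two weights. Taking $d=0$ for blocks that are not tails,

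$$\Delta(B,H)\le C\log(2|B|)+2\log(d+1).\tag{2}$$

A *segmentation* $\mathfrak B$ is a partition of the analysis range into $|\mathfrak B|$ labelled blocks. It has a block-diagonal operator $H_{\mathfrak B}$, and $\Delta(\mathfrak B)$ is the sum of $\Delta$ over its blocks. The labelled blocks that start at a given bin have total weight at most 1. By induction on the number of remaining bins,

$$\sum_{\mathfrak B}e^{-\Delta(\mathfrak B)}\le1.\tag{3}$$

Fix $\varepsilon\in(0,\frac12]$ and $h\ge0$. With $\varphi(H)=-\log\det(I-\varepsilon H)$, define

$$\operatorname{cost}(B,H)=\|y_B-Hy_B\|^2+\frac2\varepsilon\Big(\varphi(H)+\Delta(B,H)+h\,\mathbf 1\{B\text{ active}\}\Big).$$

The `BlockTail` estimator is $\hat x=H_{\hat{\mathfrak B}}\,y$, where $\hat{\mathfrak B}$ minimises the total cost. The parameter $h$ sets the false positive level.

### 3.3 `BlockTail` algorithm

The minimum is found exactly in three steps.

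1. Compute the smallest cost $c(B)$ of each block over its labels.
2. Set $F(0)=0$. For $v=1,\dots,N$, let $F(v)$ be the minimum of $F(u)+c(B)$ over the blocks $B=[u,v)$.
3. Trace the minimising blocks back from $v=N$ and apply their operators.

Step 1 dominates the running time. The cost of a core block is convex in $\lambda$ and is minimised by bisection. Tail blocks require $O(d_{\max}^2)$ Gram entries and scalar products with the data.

Fix one such entry, a dyadic interval of length $\ell$, a side and a radius $r$. As the block runs through the initial or final segments of the interval, the centre either stays fixed or moves with the free endpoint. The values of the entry are then cumulative sums or a convolution, and cost $O(\ell\log 2\ell)$ operations in all. There are $O(L)$ radii and $L+1$ dyadic levels. One Gram–Schmidt pass per block and centre then treats all degrees.

The total is $O(NL^3d_{\max}^2+NL^2d_{\max}^3)$ arithmetic operations. For SNRs up to a fixed power of $N$ we shall need $d_{\max}=O(L)$, which gives $O(N\log^5N)$.

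### 3.4 Representation of the tails

Let $S$ be a union of bands. A bin $c\notin B$ *separates* an interval $B$ if each $f\in S$ is of one of two kinds:

- *inner*: $3\operatorname{dist}(f,c)\le\operatorname{dist}(k,c)$ for all $k\in B$;
- *outer*: $\operatorname{dist}(f,c)\ge3\operatorname{dist}(k,c)$ for all $k\in B$.

We call $B$ *remote* if $\operatorname{dist}(B,S)\ge4|B|$. A remote interval is separated by $c=\min B-1$, and all frequencies are then outer.

**Lemma 2.** *Let $\mu$ be carried by $S$. Take disjoint intervals $B$, each separated by a centre $c_B$. There are $v_B\in V(B,c_B,d)^2$ such that*

$$\sum_B\sum_{k\in B}|X_\mu[k]-v_B[k]|^2\le C\,4^{-d}Q(\mu).$$

*Where all frequencies are outer, only the powers $p\ge0$ are needed.*

*Proof.* For $k\in B$ and $f\in S$, put $z=\zeta(k-c)$, $w=\zeta(f-c)$ and $r=\operatorname{dist}(k,c)\ge1$. Summing the geometric series that defines $K$ gives

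$$K(f-k)=\frac{e^{2\pi if}-1}{2\pi i}\;\frac{e^{2\pi i(k-c)/N_T}}{w-z}.$$

The modulus $|\zeta(u)|=(N_T/\pi)|\sin(\pi u/N_T)|$ lies between $2/\pi$ and $1$ times $\operatorname{dist}(u,0)$. Moreover $\sin(\theta/3)\le\frac12\sin\theta$ on $[0,\pi/2]$. Hence $|z|\le|w|/2$ for outer $f$, and $|w|\le|z|/2$ for inner $f$. In these two cases we use, respectively,

$$\frac1{w-z}=\sum_{p<d}\frac{z^p}{w^{p+1}}+\frac{(z/w)^d}{w-z},\qquad \frac1{w-z}=-\sum_{p<d}\frac{w^p}{z^{p+1}}+\frac{(w/z)^d}{w-z},$$

with sums over $p\ge0$. Integrating the finite sums against $\mu$, with their prefactors, defines $v_B$.

The outer remainder is at most $4\cdot2^{-d}|z|/|w|^2$, and there $|w|$ is comparable to $r+\operatorname{dist}(f,k)$. The inner remainder is at most $2\cdot2^{-d}/|z|$, and there $\operatorname{dist}(f,k)\le4r/3$. Therefore

$$|X_\mu[k]-v_B[k]|\le C2^{-d}\sum_j\frac{r\,m[j]}{(r+\operatorname{dist}(j,k))^2}\le C2^{-d}(\mathcal Mm)[k],$$

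where $\mathcal M$ is the Hardy–Littlewood maximal operator on the bins. It is bounded on $\ell^2$ by an absolute constant, and the intervals are disjoint. ∎

Polynomials alone would need a new block each time the distance to $S$ doubles. The negative powers let one block cover many doublings. The next lemma shows that few blocks then suffice, however the bands cluster.

**Lemma 3.** *Let $S$ be a union of $s$ bands of total width at most $sW$, with $n_S$ bins in the analysis range. Let $g$ be a positive multiple of 4. The analysis range can be partitioned into at most $Cs\log(2+W/g)$ blocks of two types. Those of the first type contain at most $n_S+2sg$ bins in total. Each of the others is separated by one of its admissible centres.*

*Proof.* Merge intersecting bands, and let $W_j$ be the resulting widths. Assign each bin outside $S$ to the nearest endpoint, breaking ties arbitrarily. By symmetry, it is enough to treat the bins $a+t$ assigned to the left end of a gap $(a,b)$. They satisfy $1\le t\le(b-a)/2$.

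*Construction.* The bins with $t<g$ join the adjacent band, and the enlarged bands form the first type. The other bins are grouped into shells $\ell\le t<2\ell$, with $\ell=2^ig$.

Call a shell *clean* if no $f\in S$ satisfies $\ell/6<\operatorname{dist}(f,a)<12\ell$. We cut each unclean shell into at most four intervals of at most $\ell/4$ bins. These intervals are remote. We merge consecutive clean shells into maximal runs. For such a run, each $f\in S$ satisfies either $\operatorname{dist}(f,a)\le t/6$ throughout the run, or $\operatorname{dist}(f,a)\ge6t$ throughout the run.

Both properties pass to subintervals. We may thus intersect each interval with the analysis range and cut it into at most four blocks.

*Centres.* Remote blocks have the admissible centre $\min B-1$. Let $B$ be a block of a clean run that is not remote, and put $t_0=\operatorname{dist}(B,a)=\operatorname{dist}(B,S)<4|B|$. Choose $r\in\mathcal R$ with $t_0\le r\le9t_0/8$, and let $c=\min B-r$. Then $r\le5|B|$ and $\operatorname{dist}(c,a)\le t_0/8$. For $k=a+t\in B$ we get $7t/8\le\operatorname{dist}(k,c)\le9t/8$. Each $f\in S$ has either $\operatorname{dist}(f,c)\le7t/24$ for all such $k$, or $\operatorname{dist}(f,c)\ge47t/8$ for all such $k$. So $c$ is admissible and separates $B$.

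*Counting.* The number of clean runs exceeds the number of unclean shells by at most $2s$, so we count the latter. A non-empty shell has $b-a\ge2\ell$. For each gap, at most three values of $\ell$ satisfy $2\ell\le b-a<12\ell$.

Now fix $\ell$. Let $n_\ell$ be the number of endpoints $a$ with an unclean shell at scale $\ell$ and with $b-a\ge12\ell$. For each of them, $S$ contains a point $f=a-t$ with $\ell/6<t<12\ell$.

The arcs $[f,a]$ are disjoint, because each $a$ is followed by a gap of length at least $12\ell$. Each arc consists of parts of bands and of whole gaps shorter than $12\ell$. A band that meets an arc has its right endpoint in that arc, so it meets only one. Comparing lengths,

$$\frac{\ell\,n_\ell}6\le\sum_{\substack{\text{gaps }(a',b')\\ b'-a'<12\ell}}(b'-a')+\sum_j\min(W_j,12\ell).$$

Divide by $\ell$ and sum over $\ell=2^ig$. Each gap contributes at most 24, and each band at most $C\log(2+W_j/g)$. Concavity of the logarithm completes the proof. ∎

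## 4 Performance guarantees

### 4.1 Comparison with a fixed segmentation

**Lemma 4.** *For every $x$ and every segmentation $\mathfrak B$, with $H=H_{\mathfrak B}$,*

$$(1-\varepsilon)\,\mathbb E\|\hat x-x\|^2\le\frac{\|(I-H)x\|^2+\operatorname{tr}H^2}{1-\varepsilon}+2(1-\gamma)\operatorname{tr}H+\frac2\varepsilon\big(\Delta(\mathfrak B)+h|\mathfrak B|\big).$$

*Proof.* For any symmetric $H$ with $0\preceq H\preceq I$, put $u=Hy-x$. We claim that

$$\mathbb E\exp\big(\varepsilon\langle\xi,u\rangle-\tfrac12\varepsilon^2\|u\|^2\big)\le e^{\varphi(H)}.\tag{4}$$

If $\Gamma=I$, the left side is the integral of the standard Gaussian density evaluated at $\xi-\varepsilon u$. The map $\xi\mapsto\xi-\varepsilon u$ is affine with Jacobian $\det(I-\varepsilon H)$, so equality holds. In general the exponent is convex in $\xi$, since $2H-\varepsilon H^2\succeq0$. By Jensen's inequality, adding independent noise of covariance $I-\Gamma$ can only increase the expectation. This proves (4).

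For each segmentation let

$$Z=\varepsilon\langle\xi,u\rangle-\tfrac12\varepsilon^2\|u\|^2-\varphi(H)-\Delta .$$

By (3), (4) and Jensen's inequality, $\mathbb E\max Z\le0$. Since $y-Hy=\xi-u$, every segmentation satisfies

$$\operatorname{cost}-\|\xi\|^2\ge(1-\varepsilon)\|u\|^2-2Z/\varepsilon .$$

Apply this to the minimiser to obtain

$$(1-\varepsilon)\,\mathbb E\|\hat x-x\|^2\le\mathbb E\big[\operatorname{cost}(\mathfrak B)-\|\xi\|^2\big].$$

It remains to use the two bounds

$$\mathbb E\big[\|u\|^2-2\langle\xi,u\rangle\big]\le\|(I-H)x\|^2-\gamma\operatorname{tr}(2H-H^2),$$

$$\frac2\varepsilon\varphi(H)\le2\operatorname{tr}H+\frac{\varepsilon}{1-\varepsilon}\operatorname{tr}H^2.\qquad∎$$

### 4.2 Reconstruction error

Write $P(D,q)=Dq/(D+q)$, with $P(0,0)=0$. This is the risk of the best uniform shrinkage of a vector of squared norm $q$ in dimension $D$.

**Theorem 5.** *Let $\mu$ be carried by a union $S$ of $s\le N$ bands of mean width at most $W$, with $n_S$ bins in the analysis range. Suppose $Q(\mu)\le Q\le4^{d_{\max}}$, and put*

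$$\Lambda=\log(eN/s)+\log(2+Q/s)+h .$$

*Then, for every signal $x$,*

$$\mathbb E\|\hat x-x\|^2\le\frac{3-2\gamma}{(1-\varepsilon)^2}\,P\big(4n_S,\|x\|^2\big)+C\|x-x_\mu\|^2+\frac C\varepsilon\,s\Lambda\log\Big(2+\frac W\Lambda\Big).$$

*Proof.* Take the partition of Lemma 3 with $g=4\lceil\Lambda\rceil$. It has $n\le Cs\log(2+W/\Lambda)$ blocks.

Label the separated blocks as tails of degree $d=\max(1,\lceil\log_4(Q/s)\rceil)$, which is at most $\min(d_{\max},C\Lambda)$. By Lemma 2 and $\Sigma\ge1$, they contribute at most $2\|x-x_\mu\|^2+Cs$ to $\|(I-H)x\|^2$. Each adds at most $8d$ to $\operatorname{tr}H$ and to $\operatorname{tr}H^2$.

The other blocks have total real dimension $D\le4n_S+8sg$. Put $\lambda_*=\|x\|^2/(D+\|x\|^2)$, and label each of them as a core with the smallest allowed $\lambda\ge\lambda_*$. Rounding adds at most 8 per block to each trace. So the cores contribute at most

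$$(1-\lambda_*)^2\|x\|^2+\lambda_*^2D+8n=P(D,\|x\|^2)+8n$$

to $\|(I-H)x\|^2+\operatorname{tr}H^2$. They contribute at most $\lambda_*D+8n$, which is the same number, to $\operatorname{tr}H$. The function $P$ is increasing and 1-Lipschitz in $D$, so $P(D,\|x\|^2)\le P(4n_S,\|x\|^2)+8sg$.

Finally, $\log(2|B|)\le\log(2N/s)+s|B|/N$. With (2), this gives $\Delta(\mathfrak B)+hn\le C(n+s)\Lambda$. Lemma 4 concludes. ∎

For the tone of Proposition 1, take $s=1$, $W=2$, $\varepsilon=\frac12$ and $h=0$. The risk is then at most $C\log(N(2+\rho))$, against at least $\frac14\rho|\sin\pi f|-\frac12$ for `BlockTree`. In terms of the normalised error used in Ref. [1], the ceiling for thresholding rises by 10 dB per decade of SNR. The guarantee for `BlockTail` rises by 20 dB per decade, up to the logarithm.

### 4.3 Optimality

Let $\Sigma\equiv1$, $\Gamma=I$ and $h=0$. Take integers $1\le s\le N$ and $W\ge1$, and a number $Q\ge1$. Let $\mathcal C(s,W,Q)$ be the set of signals $x=x_\mu$ such that

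$$\|x\|^2\le Q,\qquad\sum_je^{2\operatorname{dist}(j,S)}m[j]^2\le Q,$$

for some union $S$ of $s$ bands of width at most $W$. The spectrum may thus decay exponentially outside the bands. Let $R^*$ be the minimax risk over this set, among all estimators.

**Theorem 6.** *Suppose $4^{d_{\max}}\ge Q$.*

*(i) Up to absolute constants,*

$$R^*\asymp\min\Big\{Q,\ N,\ s\big(W+\log(eN/s)+\log(2+Q/s)\big)\Big\},$$

*and `BlockTail` with $\varepsilon=\frac12$ attains this rate.*

*(ii) Suppose $sW\le N$, $W/\Lambda\to\infty$ and $Q/(4sW)\to\tau\in(0,\infty]$. Then $R^*\sim4sW/(1+1/\tau)$. The maximal risk of `BlockTail` is at most $((1-\varepsilon)^{-2}+o(1))R^*$, and it is $(1+o(1))R^*$ if $\varepsilon\to0$ slowly enough.*

*Proof of the upper bounds.* Lemma 4 gives $CQ$ with a single inactive block, and $CN$ with a single core.

For the third term, widen each band by $\ell=\lceil\log(2+Q/s)\rceil+1$ bins on both sides, and let $\mu'$ be the restriction of $\mu$ to the widened bands. Then $Q(\mu-\mu')\le e^{-2\ell}Q\le s$, so $\|x-x_{\mu'}\|^2\le Cs$ by (1). Theorem 5, applied to $\mu'$, bounds the risk by

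$$\frac{P(4sW,Q)}{(1-\varepsilon)^2}+\frac C\varepsilon\,s\Lambda\log\Big(2+\frac W\Lambda\Big).$$

This is at most $Cs(W+\Lambda)$ for $\varepsilon=\frac12$. In the regime of (ii), the second term is $o(sW)/\varepsilon$.

*Proof of the lower bounds.* A measure carried by bins has $X_\mu[k]=\mu(\{k\})$. We use this to embed three standard Gaussian problems in the class.

First, the class contains a ball of radius $\sqrt Q$ in dimension $D=4\min(N,sW)$. Assouad's lemma on an inscribed cube [15] gives $R^*\ge\min(Q,D)/C$. By Pinsker's theorem [16], the minimax risk over the ball of radius $\sqrt{\tau D}$ is asymptotic to $D\tau/(1+\tau)$ as $D\to\infty$. This proves the lower bound in (ii), the case $\tau=\infty$ following by monotonicity.

Second, the class contains all vectors supported on $s$ bins with squared norm at most $Q$. Apply Fano's inequality [15] to a Varshamov–Gilbert family of such vectors, with squared entries $\min\{Q/s,\log(eN/s)\}/C$. It gives $R^*\ge\min\{Q,s\log(eN/s)\}/C$. When $s$ is comparable to $N$, the first bound already gives this.

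Third, suppose $Q/s\ge e^3$, and put $\ell=\min\{\lfloor N/s\rfloor,\lfloor\frac13\log(Q/s)\rfloor\}$. Place one-bin bands at $0,\ell,\dots,(s-1)\ell$. Every vector of signs on the first $s\ell$ bins of one channel lies in the class, since $s\ell e^{2\ell}\le Q$. Assouad's lemma gives $R^*\ge s\ell/C$.

The largest of the three bounds has the order stated in (i). ∎

The first two bounds use measures carried by $S$. The rate is therefore also optimal for strictly band-limited signals whenever $\log(2+Q/s)\le C(W+\log(eN/s))$.

### 4.4 False positives and false negatives

Let $M$ be the number of labelled blocks. It is polynomial in $N$ and $d_{\max}$. Counting core labels shows that it also exceeds the number of intervals.

**Proposition 7.** *Let $0<\delta<1$ and $h=3\log(3M/\delta)$. For every $x$, both statements below hold with probability at least $1-\delta$.*

*(i) Every active block satisfies $\|x_B\|^2\ge h/(3\varepsilon)$. In particular, $\hat x=0$ if $x=0$.*

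*(ii) Every interval $J$ with $\|x_J\|^2\ge C(|J|+h/\varepsilon)$ meets an active block.*

*Proof.* Put $u=Hy_B-x_B$. We require, for all labelled blocks and all intervals,

$$2\langle\xi_B,u\rangle\le\varepsilon\|u\|^2+\frac2\varepsilon\Big(\varphi(H)+\frac h3\Big),$$

$$2\langle\xi_B,x_B\rangle\le\varepsilon\|x_B\|^2+\frac{2h}{3\varepsilon},\qquad \|\xi_J\|\le2\sqrt{|J|}+\sqrt{2h/3}.$$

By (4) and Markov's inequality for the first, and Gaussian tail bounds for the others, each family fails with probability at most $Me^{-h/3}=\delta/3$.

A selected active label costs no more than the inactive label on the same block, and its $\Delta$ is no smaller. Hence

$$\|u\|^2-2\langle\xi_B,u\rangle+\frac2\varepsilon\big(\varphi(H)+h\big)\le\|x_B\|^2+2\langle\xi_B,x_B\rangle .$$

The first two requirements then give $(1+\varepsilon)\|x_B\|^2\ge2h/(3\varepsilon)$, which proves (i).

If $J$ meets only inactive blocks, replace these by at most two cores with $\lambda=1$ that cover $J$ exactly, and at most four inactive blocks. The total cost cannot decrease, so $\|y_J\|^2\le C(|J|+h/\varepsilon)$. The third requirement gives (ii). ∎

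The level $\delta$ applies to all blocks at once, including when sources are present.

### 4.5 Application to LISA

#### 4.5.1 Galactic binary waveforms

We take the long-wavelength waveform of Ref. [17], whose phase is the one used in Ref. [1]. In this subsection $f$ and $\dot f$ are in physical units. With $\tau=n/N_T$, a binary contributes $2N_T^{-1/2}\operatorname{Re}[G(\tau)e^{2\pi ifT\tau}]$, where $G=\mathcal Ae^{i\psi}$ and

$$\psi(\tau)=2\pi\Big(\tfrac12\dot fT^2\tau^2+(f+\dot fT\tau)R\cos\beta\,\cos(\Omega T\tau+\phi_0)\Big).$$

Here $\Omega$ is the orbital angular frequency, $R$ is one astronomical unit in seconds, and $\beta$ is the ecliptic latitude. We have $R\Omega\le1$ and assume $\Omega T\ge1$. The amplitude $\mathcal A$ is a trigonometric polynomial of degree at most 4 in $\Omega T\tau$, with values in $\mathbb C^2$. We assume $|\mathcal A|\le\rho$ with $\rho\ge1$. The estimator uses none of this information.

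**Corollary 8.** *For any $s$ such binaries, overlapping or not, with $\varepsilon=\frac12$ and $d_{\max}\ge C\log(N\rho)$,*

$$\mathbb E\|\hat x-x\|^2\le C\sum_{j=1}^s\big(|\dot f_j|T^2+f_jR\,\Omega T\big)+Cs\big(\Omega T\log(N\rho)+h\big).$$

*Proof.* For one binary put $b=|\dot f|T^2+fR\,\Omega T+\Omega T$. We may assume $s\le N/2$ and $b\le N$, since a single core always gives $C(N+h)$.

Within distance $1/(\Omega T)$ of $[-1,2]$ in the complex plane, $|\psi'|\le Cb$. Also $|\mathcal A(\tau)|\le\rho e^{4\Omega T|\operatorname{Im}\tau|}$ by Bernstein's inequality. Hence $|G(\tau)|\le\rho e^{Cb|\operatorname{Im}\tau|}$ there.

Fix an integer $q\ge2$ and set $b_1=Cb+q\,\Omega T$. Cauchy's estimate with radius $p/b_1$ gives $|G^{(p)}|\le3\sqrt q\,\rho\,b_1^p$ on $[-1,2]$ for $p\le q$.

Let $\chi$ be the indicator of $[-\frac12,\frac32]$, convolved $q$ times with the uniform density on $[-\frac1{2q},\frac1{2q}]$. It equals 1 on $[0,1]$, vanishes outside $[-1,2]$, and satisfies $|\chi^{(p)}|\le(2q)^p$ for $p\le q$. By Leibniz's rule and integration by parts, the Fourier transform of $\chi G$ obeys

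$$|\widehat{\chi G}(\nu)|\le9\sqrt q\,\rho\,\Big(\frac{b_1+2q}{2\pi|\nu|}\Big)^q .$$

Restricting it to $|\nu|\le F=(b_1+2q)/\pi$ changes $G$ on $[0,1]$ by at most $C\rho F2^{-q}$. The restriction has total variation at most $6\rho F$.

Take $q=\lceil C\log(N\rho)\rceil$. Shift each restricted transform to its carrier frequency, add its mirror image, and sum over the binaries. The resulting measure $\mu$ is carried by $2s$ bands of widths at most $C(b+q\,\Omega T)$. It satisfies $\|x-x_\mu\|\le1$ and $Q(\mu)\le(N\rho)^C$. Theorem 5 applies. ∎

The sum in Corollary 8 counts the bins swept by the drift and by the Doppler effect. The amplitude enters only through a logarithm.

#### 4.5.2 PSD estimator

Theorem 5 needs only an upper envelope of the PSD. We now obtain one from the data, in the presence of loud tails.

Suppose all real noise components are independent, with an unknown variance $\sigma^2[k]\ge1$ common to both channels. Divide the analysis range into windows, on each of which $\sigma^2$ varies by a factor at most $1+\eta$, with $\eta\le\frac12$. In each window, fix disjoint cells of $2d_0$ consecutive bins.

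On each cell, regress the data of channel $E$ on the $d_0$ functions with $p\ge0$ and centre $\min B-1$. Let $v$ be the residual sum of squares divided by $2d_0$. Define $\hat\Sigma$ on a window as $(1+\eta)(1-\eta)^{-2}$ times the median of its values $v$.

**Proposition 9.** *Let $X=X_\mu$, with $\mu$ carried by $S$ and $Q(\mu)\le Q$, where $Q\ge1$. Suppose that more than half of the cells in each window are remote, and that $d_0\ge C\eta^{-2}\log(N/\delta)+\log_4Q$. With probability at least $1-\delta$, we have $\sigma^2\le\hat\Sigma\le(1+C\eta)\sigma^2$ at every bin.*

*Proof.* Let $\sigma_0^2$ be the smallest variance in a window. On a remote cell, Lemma 2 shows that the residual of the signal has norm at most 1. The residual of the noise is its projection on a space of real dimension $2d_0$. Its mean squared norm thus lies between $2d_0\sigma_0^2$ and $2d_0(1+\eta)\sigma_0^2$.

By Gaussian concentration, $\sqrt v/\sigma_0\in[1-\eta,1+2\eta]$ except with probability $2e^{-\eta^2d_0/C}$. A union bound covers all remote cells. They form a majority in each window, so the median obeys the same bounds. ∎

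This estimate is independent of the noise in channel $A$. We therefore run `BlockTail` on $A$ alone with $\hat\Sigma$ as reference, and then exchange the channels. Condition on any data of the other channel for which the conclusion of Proposition 9 holds. Theorem 5 and Proposition 7 then apply, with $\gamma\ge1-C\eta$ and with $2n_S$ in place of $4n_S$. Not knowing the PSD thus costs a factor $1+C\eta$ in the leading term.

## 5 Conclusion and prospects

Thresholding in the Fourier domain has a squared error that grows at least linearly with the SNR of an off-grid source. Adding tail blocks makes the growth logarithmic. The resulting estimator uses no templates, runs in near-linear time and attains the minimax rate for arbitrarily placed bands. For wide bands it also attains the minimax constant. Its false positives are controlled, and a slowly varying PSD can be estimated from the data.

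Three limitations remain.

**Constants and implementation.** The constants are not optimised, so our bounds do not locate the SNR at which `BlockTail` overtakes `BlockTree` on LISA Data Challenge sets. That requires simulations. The operation count assumes exact arithmetic, and an implementation will need well-conditioned bases of the tail spaces.

**Scope of the model.** We estimate the sum of the sources, and an active tail block indicates leakage rather than a source at that frequency. A correct parametric model can give a smaller error than any method that knows only the bandwidth.

**Gaps.** We assume an uninterrupted record. Every gap edge creates further tails, and combining tail blocks with the inpainting of Ref. [2] is a natural next step.
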